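\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[centering]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\HP}{\mathbb{H}P}
\newcommand{\sph}[1]{\mathbb{S}^{#1}}
\newcommand{\w}{\mathbf{w}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}

\title[Isoparametric hypersurfaces of homogeneous spheres and projective spaces]{Isoparametric hypersurfaces of \\ the homogeneous spheres and projective spaces}
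\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Isoparametric hypersurfaces are classified for every non-symmetric homogeneous metric on a sphere or a complex projective space, without any completeness assumption. They are shown to be the open parts of preimages of isoparametric hypersurfaces under a Hopf or twistor fibration. In particular, the nearly K\"ahler $\CP^3$ contains exactly three families, two of which are inhomogeneous, and a generic left-invariant metric on $\sph{3}$ admits no isoparametric surface.
\end{abstract}

\maketitle

\section{Introduction}

The study of isoparametric hypersurfaces goes back to Levi-Civita, Segre and Cartan in the 1930s. A hypersurface of a Riemannian manifold is called isoparametric if it and its nearby parallel hypersurfaces have constant mean curvature. Every homogeneous hypersurface has this property. Cartan \cite{cartan1938} showed that in a space form it is equivalent to having constant principal curvatures, and M\"unzner \cite{munzner} proved that in a round sphere even a small piece of such a hypersurface extends to a compact algebraic one. The classification in round spheres took many more years, see \cite{cecilryan,chi2020} and the references there.

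The same classification problem has since been taken up in other ambient spaces, most of them symmetric. For $\CP^n$ and $\HP^n$ it was solved by Dom\'inguez-V\'azquez \cite{dv2016}, Dom\'inguez-V\'azquez and Gorodski \cite{dvg2018}, and Dom\'inguez-V\'azquez and Kollross \cite{dvk}. The Cayley plane is studied in \cite{dvmr}, and products of space forms in (among others) \cite{urbano2019,lty,cly}.

Spheres and projective spaces also carry homogeneous metrics that are not symmetric. They were listed by Ziller \cite{ziller1982} and live on $\sph{2n+1}$ and $\CP^{2n+1}$. They include the Berger spheres, Jensen's Einstein spheres, all left-invariant metrics on $\sph{3}$, and the nearly K\"ahler $\CP^3$. Here much less is known. Dom\'inguez-V\'azquez and Manzano \cite{dvm2021} classified the isoparametric surfaces of the three-dimensional Berger spheres, and several special classes of hypersurfaces of $\CP^3$, including the homogeneous ones, are treated in \cite{deschamps2021,liefsoens2025}. To our knowledge, the problem was open for all the other metrics. One difficulty is that the Jacobi operator is not parallel along geodesics. Another is that the principal curvatures of an isoparametric hypersurface need not be constant.

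Our starting point is the description of the homogeneous metrics on $\CP^3$ by Liefsoens and Van der Veken \cite{lv2026}. They work on the total space of the Hopf fibration, write each metric in terms of the standard one and an almost product structure, and measure the position of a submanifold relative to this structure by an angle function. Questions about the deformed metric, such as finding its isometries, then become questions about the standard one. We apply this idea to the geodesic flow. It splits into the round geodesic flow and a commuting flow along the fibres, and the frequency of the round flow along a normal geodesic is determined by the angle function. As in \cite{urbano2019,dvm2021}, the main step is to show that the angle function is constant. Our proof of this step uses the growth of Jacobi fields for large times, which makes it independent of the dimension.

The aim of this article is to solve the classification problem for all of Ziller's non-symmetric metrics. We show that every isoparametric hypersurface, however small, is an open part of the preimage of an isoparametric hypersurface in the symmetric base of the fibration. This is Theorem~\ref{thm:spheres} for spheres and Theorem~\ref{thm:CP} for complex projective spaces. Together with the results quoted above, it gives a complete list. The list is written out for $\sph{3}$ and $\sph{15}$ in Corollary~\ref{cor:S3S15}, and for $\CP^3$, including the nearly K\"ahler metric, in Corollary~\ref{cor:CP3}.

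\section{Preliminaries}

\subsection{Isoparametric hypersurfaces}
Let $(M,g)$ be a compact oriented real analytic Riemannian manifold of dimension $N\geq 3$. Hypersurfaces are smooth and connected, but need not be complete. Near each of its points, a hypersurface $\Sigma$ is the zero set of a signed distance function $f$, and $\Sigma$ is \emph{isoparametric} if $\Delta f$ is a function of $f$ for all these local functions. It then has constant mean curvature, so $\Sigma$ and $f$ are analytic by elliptic regularity. An analytic identity on an open part of $\Sigma$ therefore holds on all of $\Sigma$, and we will shrink $\Sigma$ whenever this is convenient.

A Riemannian submersion with minimal fibres pulls back distance functions to distance functions and intertwines the Laplacians. This gives the following well-known fact.

\begin{lemma}\label{lem:submersion}
Let $\pi:M\to B$ be a Riemannian submersion with connected minimal fibres. A hypersurface $\bar\Sigma$ of $B$ is isoparametric if and only if $\pi^{-1}(\bar\Sigma)$ is.
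\end{lemma}

From the theory in round spheres, the proofs of the two main theorems only use the next result.

\begin{theorem}[\cite{munzner}]\label{thm:munzner}
Let $\Sigma$ be a hypersurface of the unit sphere $\sph{N}$ with $\kappa$ distinct constant principal curvatures. Then $\Sigma$ is an open part of a regular level set of a polynomial function $F:\sph{N}\to[-1,1]$, and the regular level sets of $F$ are connected isoparametric hypersurfaces. The set $M_+=F^{-1}(1)$ is a compact submanifold of codimension at least two, and $F=\cos(\kappa r)$, where $r\in[0,\pi/\kappa]$ is the distance to $M_+$.
\end{theorem}

\subsection{Jacobi determinants}
The geodesic flow $\Phi_t$ on $T^*M$ is the Hamiltonian flow of $H(\lambda)=\frac12|\lambda|_g^2$. We write $X_K$ for the Hamiltonian vector field of a function $K$, and $\Omega$ for the pull-back to $T^*M$ of the volume form of $M$.

\begin{lemma}\label{lem:determinant}
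Let $\lambda\neq0$, let $\Lambda\subset T_\lambda T^*M$ be a Lagrangian subspace and let $\w$ generate $\bigwedge^N\Lambda$. The analytic function $t\mapsto\Omega(d\Phi_t\w)$ does not vanish identically. Its order of vanishing at $t_0$ is the dimension of the intersection of $d\Phi_{t_0}\Lambda$ with the tangent space of the cotangent fibre.
\end{lemma}

\begin{proof}
The function is the determinant of $N$ Jacobi fields $J_1,\dots,J_N$ whose mutual Wronskians vanish. We may assume that $J_1,\dots,J_p$ vanish at $t_0$ and that the others are linearly independent there. Then $J_1'(t_0),\dots,J_p'(t_0)$ are linearly independent and orthogonal to $J_{p+1}(t_0),\dots,J_N(t_0)$. Hence the order of vanishing is $p$.
\end{proof}

Now let $\Sigma$ be isoparametric with distance function $f$. The graph $L\subset T^*M$ of $df$ is a Lagrangian submanifold on which $H=\frac12$, and we denote its part over $\Sigma$ by $L_0$. For $\lambda\in L$, let $\w_\lambda\in\bigwedge^NT_\lambda L$ be determined by $\Omega(\w_\lambda)=1$. For $\lambda\in L_0$ we put
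\begin{equation}\label{eq:delta}
\delta(t)=\Omega(d\Phi_t\w_\lambda),\qquad t\in\R .
\end{equation}
For small $t$ this is the Jacobian of the flow of $\nabla f$, so $\delta'(t)/\delta(t)$ is the value of $\Delta f$ on $\{f=t\}$. By analyticity in $t$, \emph{the function $\delta$ is independent of $\lambda\in L_0$ on all of $\R$.}

\section{Homogeneous spheres via the Hopf fibration}\label{sec:metrics}

\subsection{The metrics}\label{sec:types}
Let $g_0$ be the round metric of curvature $1$, and let $\pi:\sph{N}\to B$ be one of the Hopf fibrations
\[
\sph{2n+1}\to\CP^n,\qquad \sph{4n+3}\to\HP^n,\qquad \sph{15}\to\sph{8}.
\]
The fibres are great spheres of dimension $k=1$, $3$ and $7$, respectively. As in \cite{lv2026}, let $P$ be the almost product structure that equals $-\Id$ on vertical vectors and $\Id$ on horizontal ones. Identifying vectors and covectors by $g_0$, we define functions $\rho,m\geq0$ on $T^*\sph{N}$ by
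\[
\rho(\lambda)^2=g_0(\lambda,\lambda),\qquad m(\lambda)^2=g_0\Big(\frac{\Id-P}{2}\lambda,\lambda\Big).
\]
For $k=3$, let $\xi_1,\xi_2,\xi_3$ be the vector fields on $\sph{4n+3}\subset\mathbb{H}^{n+1}$ given by left multiplication by the three imaginary units, and let $\mu_i(\lambda)=\lambda(\xi_i)$. These fields span a Lie algebra $\mathfrak{sp}(1)$, which is generated by any two linearly independent elements, and $m^2=\mu_1^2+\mu_2^2+\mu_3^2$.

By \cite{ziller1982}, a homogeneous metric on a sphere is, up to isometry and scaling, obtained from $g_0$ by rescaling the fibres of a Hopf fibration. For $k=3$, each $\xi_i$ may be rescaled by its own factor. Therefore, a homogeneous metric $g$ of non-constant curvature has Hamiltonian
\begin{equation}\label{eq:H}
H=\tfrac12(\rho^2+Q),
\end{equation}
where $Q$ is of one of the following types. All constants are larger than $-1$.
\begin{enumerate}
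\item[(A)] $Q=c\,m^2$ with $c\neq0$, for $k\in\{1,3,7\}$ and $\dim B>0$.
\item[(B)] $Q=\sum c_i\mu_i^2$ with $c_1\neq c_2=c_3\neq0$, on $\sph{4n+3}$ with $n\geq1$.
\item[(C)] $Q=\sum c_i\mu_i^2$ with $c_1<c_2<c_3$, on $\sph{4n+3}$ with $n\geq0$. If $n=0$, we scale $g$ so that $c_2=0$.
\end{enumerate}
Here the case $c_2=c_3=0$ is counted as type (A) with $k=1$, and so is, after scaling, a non-round metric on $\sph{3}$ with two equal constants. From now on, $\pi$ denotes the fibration belonging to the type of $g$.

In all cases, $\pi$ is a Riemannian submersion with totally geodesic fibres from $(\sph{N},g)$ onto the symmetric space $B$. One of the semisimple groups $\SU(n+1)$, $\Sp(n+1)$ and $\Spin(9)$ acts transitively by isometries. The volume form of $g$ is a constant multiple of that of $g_0$, so that in types (B) and (C) the Laplacians are related by
\begin{equation}\label{eq:laplacian}
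\Delta=\Delta_0+\textstyle\sum c_i\xi_i^2 .
\end{equation}

\subsection{Action variables}
The next lemma is the classical counterpart of the commutation of Laplacians in \cite{bbb1982}.

\begin{lemma}\label{lem:commute}
The functions $\rho$, $m^2$ and $Q$ Poisson commute. The Hamiltonian flows of $\rho$ on $\{\rho>0\}$ and of $m$ on $\{m>0\}$ are $2\pi$-periodic.
\end{lemma}

\begin{proof}
The flow of $\rho$ is the unit speed geodesic flow of $g_0$. Since the fibres are totally geodesic, $\pi$ has local trivialisations by fibre isometries, in which horizontal lifts differ from vector fields on $B$ by Killing fields of the unit sphere $\sph{k}$, see \cite{hermann1960}. In the resulting local splitting $T^*B\times T^*\sph{k}$, the function $m$ is the norm on the second factor. So its flow is $2\pi$-periodic. Moreover, $\rho^2-m^2$ depends on the second factor only through momenta of Killing fields, so it commutes with $m^2$. Finally, in types (B) and (C), each $\mu_i$ commutes with $\rho$ and with $m^2$.
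\end{proof}

In types (A) and (B), let $U=\{m>0\}$. In type (C), put $E=Q/m^2\in[c_1,c_3]$ and let $U$ be any connected component of $\{m>0,\ E\neq c_1,c_2,c_3\}$.

\begin{proposition}\label{prop:actions}
Let $d=2$ in type \textup{(A)} and $d=3$ otherwise. There are Poisson commuting analytic functions $I=(I_1,\dots,I_d)$ on $U$, with $I_1=\rho$ and $I_2=m$, whose Hamiltonian flows are $2\pi$-periodic and such that
\[
Q=q(I_2,\dots,I_d).
\]
Here $q$ is analytic and positively homogeneous of degree two on an open cone. In type \textup{(B)}, we have $I_3=\mu_1$. In type \textup{(C)}, $q$ does not agree with a quadratic form on any non-empty open set.
\end{proposition}

\begin{proof}
In types (A) and (B), take $q=cI_2^2$ and $q=c_2I_2^2+(c_1-c_2)I_3^2$, respectively. In type (C), we assume that $c_2<E<c_3$ on $U$. The other case follows by exchanging the indices $1$ and $3$.

Under the flow of $Q/2$, the vector $\mu=(\mu_1,\mu_2,\mu_3)$ solves Euler's equations for a rigid body, $\mu_2'=\pm2(c_3-c_1)\mu_1\mu_3$ and cyclically. For $m=1$, we can write
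\[
\mu_1=\sqrt{\tfrac{c_3-E}{c_3-c_1}}\,\cos\varphi,\qquad \mu_2=\sqrt{\tfrac{c_3-E}{c_3-c_2}}\,\sin\varphi
\]
and solve for $\varphi'$. We find that, for general $m$, the vector $\mu$ is periodic with period $T(E)/m$, where
\[
T(E)=2\int_0^{\pi/2}\big((c_3-c_1)(E-c_2)+(c_2-c_1)(c_3-E)\cos^2\varphi\big)^{-1/2}\,d\varphi .
\]
Let $j$ be a primitive of $T/4\pi$ and put $I_3=m\,j(E)$. The derivative of $I_3$ with respect to $Q/2$, for fixed $m$, is $T/(2\pi m)$. Hence $\mu$ is $2\pi$-periodic under the flow of $I_3$.

The time $2\pi$ map of this flow preserves $\mu$ and every $\Sp(1)$-orbit. It therefore moves each $\lambda$ along the flow of $m$ for some time $\beta(\lambda)\in\R/2\pi\Z$. As this map is symplectic, $d\beta\wedge dm=0$. As it commutes with dilations, $\beta$ is homogeneous of degree zero, and contracting with the radial vector field gives $m\,d\beta=0$. So $\beta$ is constant. After subtracting $\beta/2\pi$ from $j$, the flow of $I_3$ is $2\pi$-periodic, and we can take $q=I_2^2\,j^{-1}(I_3/I_2)$.

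Suppose that $q$ is a quadratic form on an open set. By analyticity, $j^{-1}$ is then a polynomial of degree at most two. The square of the derivative of such a polynomial is an affine function of its value, so $T^{-2}$ is an affine function of $E$. This is impossible, because $T$ tends to infinity logarithmically as $E\to c_2$.
\end{proof}

The flows of $I_1,\dots,I_d$ define an action $\Theta$ of the torus $\R^d/2\pi\Z^d$ on $U$. We write $H=h(I)$ with $h=\frac12(I_1^2+q)$, and denote the gradient and the Hessian of $h$ at $I$ by $\omega$ and $b$. Euler's identity gives
\begin{equation}\label{eq:euler}
b(I,\cdot)=\langle\omega,\cdot\rangle,\qquad b(I,I)=2H .
\end{equation}
On $U$ we have $\Phi_t(\lambda)=\Theta_{t\omega(\lambda)}(\lambda)$. Differentiating at $\lambda$, we obtain
\begin{equation}\label{eq:shear}
d\Phi_t=d\Theta_{t\omega}\circ(\Id+tZ),\qquad Zv=\textstyle\sum_i d\omega_i(v)X_{I_i},
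\end{equation}
where $t\omega=t\omega(\lambda)$ is held fixed in $d\Theta_{t\omega}$. Since the $I_i$ commute, $Z^2=0$.

\section{Focal points of isoparametric hypersurfaces}

In this section, $\Sigma$ is an isoparametric hypersurface of $(\sph{N},g)$, and we show that the function $\delta$ of \eqref{eq:delta} is periodic. The Ricci curvature of $g$ need not be positive, so we first have to produce focal points. For this we adapt an argument on bounded Jacobi fields that goes back to Green \cite{green1958} and Eberlein \cite{eberlein1973}.

\begin{lemma}\label{lem:focal}
The function $\delta$ has infinitely many zeros.
\end{lemma}

\begin{proof}
Suppose that $\delta$ has no zeros on $[t_0,\infty)$, and let $\gamma$ be a unit speed geodesic normal to $\Sigma$. The normal Jacobi fields coming from $L$ satisfy $J'=SJ$ on this interval, where $S$ is a symmetric solution of $S'+S^2+R_\gamma=0$. Since the Jacobi operator $R_\gamma$ is bounded, Riccati comparison shows that $S$ is bounded on $[t_0+1,\infty)$.

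Let $K$ be a Killing field, let $J$ be its component normal to $\gamma$, and put $Y=J'-SJ$. Then $J$ is a Jacobi field, both $J$ and $Y$ are bounded on $[t_0+1,\infty)$, and
\[
Y'=-SY,\qquad g(J,Y)'=|Y|^2 .
\]
So $|Y|^2$ is integrable and has bounded derivative, which implies $Y\to0$. For two Killing fields $K_1$ and $K_2$, the constant
\[
g([K_1,K_2],\gamma')=g(J_1',J_2)-g(J_1,J_2')=g(Y_1,J_2)-g(J_1,Y_2)
\]
must therefore vanish. However, brackets of Killing fields span every tangent space, because a semisimple group acts transitively.
\end{proof}

The next proof uses the familiar reflection in a focal submanifold, compare \cite{tt1995,getang2014}.

\begin{proposition}\label{prop:periodic}
The following statements hold.
\begin{enumerate}
\item[(i)] The function $\delta$ is periodic and not constant.
\item[(ii)] If an analytic $\Phi_t$-invariant function $\psi$ on $\{\rho>0\}$ vanishes on $L_0$, then so does $\lambda\mapsto\psi(-\lambda)$.
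\end{enumerate}
\end{proposition}

\begin{proof}
Let $t_1$ be a zero of $\delta$, of order $p\geq1$. By Lemma~\ref{lem:determinant}, the normal exponential map of $\Sigma$ at time $t_1$ has constant rank $N-1-p$. After shrinking $\Sigma$, its image is a connected analytic submanifold $M_1$ of codimension $p+1$. The unit conormal bundle $\mathcal{N}$ of $M_1$ is then a connected analytic manifold of dimension $N-1$. By the Gauss lemma, $\Phi_{t_1}$ maps $L_0$ into $\mathcal{N}$, and the image is open since the dimensions agree.

For $\zeta\in\mathcal{N}$, let $\vartheta_\zeta(s)$ be the function of Lemma~\ref{lem:determinant} for the subspace $T_\zeta\mathcal{N}\oplus\R X_H$, normalised by $\vartheta_\zeta(s)=s^p+O(s^{p+1})$. It is analytic in $(\zeta,s)$, and reversing the geodesic gives $\vartheta_{-\zeta}(s)=(-1)^p\vartheta_\zeta(-s)$. For $\zeta\in\Phi_{t_1}(L_0)$, it is a fixed multiple of $\delta(t_1+s)$. By analyticity, the same is true for all $\zeta\in\mathcal{N}$, and so
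\[
\delta(t_1+s)=(-1)^p\,\delta(t_1-s).
\]
Applying this to two different zeros shows that $\delta$ is periodic. It is not constant, since $\delta(0)=1$.

For (ii), note that $\psi$ vanishes on an open subset of $\mathcal{N}$, hence on $\mathcal{N}=-\mathcal{N}$. For $\lambda\in L_0$ we obtain $\psi(-\lambda)=\psi(\Phi_{-t_1}(-\lambda))=\psi(-\Phi_{t_1}\lambda)=0$.
\end{proof}

\section{Isoparametric hypersurfaces of the homogeneous spheres}

Throughout this section, $g$ is a metric of type (A), (B) or (C).

\subsection{Definition of the angle function}

\begin{definition}
The \emph{angle function} of a hypersurface of $(\sph{N},g)$ is $A=Q(\nu)$, where $\nu$ is a conormal of unit length for $g_0$.
\end{definition}

In type (A), we have $A=c\cos^2\theta$, where $\theta$ is the round angle between the normal line and the fibre. In all types, \eqref{eq:H} gives $A=\rho(df)^{-2}-1$. So the angle function is constant if and only if $\rho$ is constant on $L_0$.

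\begin{example}[Preimages]\label{ex:preimage}
Let $\bar\Sigma$ be an isoparametric hypersurface of $B$. By Lemma~\ref{lem:submersion}, $\pi^{-1}(\bar\Sigma)$ is isoparametric for $g$. Its conormals are horizontal, so $A=0$.
\end{example}

We will prove that there are no other examples. In type (C), the degenerate values of $E$ are handled by a direct computation.

\begin{lemma}\label{lem:degenerate}
Let $g$ be of type \textup{(C)} and let $\Sigma$ be isoparametric. If $Q=c_lm^2$ on $L_0$ for some $l\in\{1,2,3\}$, then $\xi_1f=\xi_2f=\xi_3f=0$.
\end{lemma}

\begin{proof}
Both $Q$ and $m^2$ are $\Phi_t$-invariant, so $\sum_i(c_i-c_l)(\xi_if)^2=0$ near $\Sigma$. It suffices to find two independent elements of $\mathfrak{sp}(1)$ that annihilate $f$. This is immediate for $l=1$ and $l=3$.

For $l=2$, put $\eta_\pm=\sqrt{c_3-c_2}\,\xi_3\pm\sqrt{c_2-c_1}\,\xi_1$. Then $(\eta_+f)(\eta_-f)=0$, and by analyticity one factor vanishes identically, say $\eta_+f=0$. The operator $\Delta'=\Delta_0+c_2\sum\xi_i^2$ commutes with $\eta_+$, and \eqref{eq:laplacian} gives
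\[
\Delta f=\Delta'f+\tfrac12(\eta_+\eta_-+\eta_-\eta_+)f=\Delta'f+\tfrac12[\eta_+,\eta_-]f .
\]
Since $\Delta f$ is a function of $f$, applying $\eta_+$ yields $[\eta_+,[\eta_+,\eta_-]]f=0$. This double bracket is non-zero and orthogonal to $\eta_+$ in $\mathfrak{sp}(1)$.
\end{proof}

\subsection{Isoparametric hypersurfaces with constant angle}
We first return from $g$ to the round metric.

\begin{proposition}\label{prop:round}
An isoparametric hypersurface of $(\sph{N},g)$ with constant angle function has constant principal curvatures with respect to $g_0$.
\end{proposition}

\begin{proof}
The function $\rho$ has a constant value $\rho_0$ on $L_0$, and hence on $L$, as it is $\Phi_t$-invariant. So $K=\frac12\rho^2-\rho_0^2H$ vanishes on the Lagrangian submanifold $L$, and $X_K$ is tangent to $L$. Because $K$ is quadratic on the cotangent fibres, the derivative of $f$ along $X_K$ is $2K=0$. Thus $X_K$ is even tangent to $L_0$. Its flow $\Psi_s$ on $T^*\sph{N}$ is complete and commutes with $\Phi_t$.

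Fix $\lambda\in L_0$ and put $\chi(s)=\Omega(d\Psi_s\w_\lambda)$. For small $s$, we have $\Psi_s\lambda\in L_0$ and $d\Psi_s\w_\lambda=\chi(s)\w_{\Psi_s\lambda}$. Since $\delta$ is the same at all points of $L_0$, it follows that
\begin{equation}\label{eq:factorisation}
\Omega(d\Phi_t\,d\Psi_s\w_\lambda)=\chi(s)\,\delta(t).
\end{equation}
By analyticity, this holds for all real $s$ and $t$. If $\chi(s)$ were zero for some $s$, then \eqref{eq:factorisation} would contradict Lemma~\ref{lem:determinant} for the subspace $d\Psi_s(T_\lambda L)$. So $\chi$ has no real zeros.

The geodesic flow of $g_0$ at time $s$ is $\Phi_{\rho_0^2s}\circ\Psi_s$. On $L$ it covers the flow of the round gradient of $f$, which has constant length $\rho_0$. If $S_0$ denotes the round shape operator of $\Sigma$ at the foot point of $\lambda$, then \eqref{eq:factorisation} becomes
\[
\det\big(\cos(\rho_0s)\Id-\sin(\rho_0s)S_0\big)=\chi(s)\,\delta(\rho_0^2s).
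\]
The real zeros of the left-hand side and their orders are therefore independent of $\lambda$. They determine the eigenvalues of $S_0$.
\end{proof}

\begin{proposition}\label{prop:constantangle}
An isoparametric hypersurface of $(\sph{N},g)$ with constant angle function is an open part of $\pi^{-1}(\bar\Sigma)$ for a compact isoparametric hypersurface $\bar\Sigma$ of $B$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:round}, Theorem~\ref{thm:munzner} applies, and we use its notation. It suffices to show that $F$ is constant on the fibres of $\pi$, because Lemma~\ref{lem:submersion} for $g_0$ then gives the claim.

Near $\Sigma$, the function $r$ differs from $\pm f/\rho_0$ by a constant, so $Q(dr)=A$. Consequently,
\begin{equation}\label{eq:QF}
Q(dF)=A\kappa^2(1-F^2)
\end{equation}
near $\Sigma$, and by analyticity on all of $\sph{N}$. Hence $Q(dr)=A$ wherever $0<r<\pi/\kappa$. Letting $r\to0$ along round geodesics normal to $M_+$, we find
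\begin{equation}\label{eq:Qnormal}
Q(\nu)=A\quad\text{for every $g_0$-unit conormal $\nu$ of $M_+$.}
\end{equation}

\textit{Step 1: $A=0$.} If $B$ is a point, then $N=3$ and $c_1<c_2=0<c_3$. A conormal space of $M_+$ has dimension at least two, so it meets both planes $\mu_1=0$ and $\mu_3=0$ non-trivially. By \eqref{eq:Qnormal}, we get $A\geq0$ and $A\leq0$.

Now let $\dim B>0$ and suppose that $A\neq0$. By \eqref{eq:Qnormal}, no non-zero conormal of $M_+$ is horizontal. So $\pi|_{M_+}:M_+\to B$ is a proper submersion, and hence a fibre bundle. Its fibre $Y$ is a proper subset of the Hopf fibre $\sph{k}$. By naturality, the connecting homomorphism of the Hopf fibration factors as
\[
\pi_{k+1}(B)\longrightarrow\pi_k(Y)\longrightarrow\pi_k(\sph{k})\cong\Z .
\]
It is surjective, since $\pi_k(\sph{N})=0$. But the second arrow is zero, since $Y$ misses a point of $\sph{k}$. This is a contradiction.

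\textit{Step 2: $F$ is constant on the fibres.} By Step 1 and \eqref{eq:QF}, we have $Q(dF)=0$. This settles type (A). In types (B) and (C), we have $\sum c_i(\xi_iF)^2=0$, and at least two of the $c_i$ are non-zero. If the non-zero ones have the same sign, then two of the $\xi_i$ annihilate $F$, and so all three do. If both signs occur and one $c_i$ vanishes, then $g$ is of type (C) with $c_2=0$. In that case, Lemma~\ref{lem:degenerate} gives $\xi_iF=0$ near $\Sigma$, and hence everywhere.

In the remaining case, no $c_i$ vanishes and one of them, say $c_l$, has sign opposite to the other two. At a point where $\xi_lF=0$, all three derivatives $\xi_iF$ then vanish. Suppose that $F$ is not constant on some fibre $\sph{3}$, and take a connected component of a regular level set of its restriction. This closed surface bounds a domain in $\sph{3}$ and is everywhere transverse to $\xi_l$. As $\xi_l$ is divergence free on the fibre, this contradicts the divergence theorem.
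\end{proof}

\subsection{Classification of isoparametric hypersurfaces}
It remains to show that the angle function is always constant. The periodicity of $\delta$ imposes two conditions on the action variables.

\begin{lemma}\label{lem:twoconditions}
Let $\Sigma$ be isoparametric. There is a real number $\omega_0\neq0$ such that the following hold at every $\lambda\in L_0\cap U$.
\begin{enumerate}
\item[(i)] $b(dI(v),dI(v'))=0$ for all $v,v'\in T_\lambda L$.
\item[(ii)] $\langle\ell,\omega(\lambda)\rangle=\omega_0$ for some $\ell\in\Z^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:shear}, the maps $\Id+tZ$ form a one-parameter group of symplectic transformations of $T_\lambda T^*\sph{N}$. Their action on $\w_\lambda$ is polynomial in $t$, say
\[
(\Id+tZ)\w_\lambda=\w_0+t\w_1+\dots+t^e\w_e,\qquad\w_e\neq0 .
\]
The group fixes the leading coefficient $\w_e$. Moreover, $\w_e$ is the limit of $t^{-e}(\Id+tZ)\w_\lambda$, so it represents a Lagrangian subspace. The functions $G_i(\tau)=\Omega(d\Theta_\tau\w_i)$ are smooth on the torus, and
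\[
\delta(t)=\sum_{i=0}^e t^i\,G_i(t\omega),\qquad G_e(t\omega)=\Omega(d\Phi_t\w_e).
\]
By Lemma~\ref{lem:determinant}, the almost periodic function $t\mapsto G_e(t\omega)$ is not identically zero, so it does not tend to zero as $t\to\infty$. Since $\delta$ is bounded by Proposition~\ref{prop:periodic}, we conclude that $e=0$.

This means that $Z$ preserves $T_\lambda L$. The symplectic product of $Zv$ and $v'$ thus vanishes for all $v,v'\in T_\lambda L$. Up to sign, this product is $\sum_i d\omega_i(v)\,dI_i(v')=b(dI(v),dI(v'))$, which proves (i).

Since $\delta$ is periodic and not constant, there is an $\omega_0\neq0$ for which $\delta(t)\exp(-\sqrt{-1}\,\omega_0t)$ has non-zero mean. We now know that $\delta(t)=G_0(t\omega)$, and the Fourier series of $G_0$ converges absolutely. So this mean is the sum of the Fourier coefficients of $G_0$ over all $\ell\in\Z^d$ with $\langle\ell,\omega\rangle=\omega_0$. This proves (ii).
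\end{proof}

\begin{proposition}\label{prop:angle}
Every isoparametric hypersurface of $(\sph{N},g)$ has constant angle function.
\end{proposition}

\begin{proof}
First suppose that $L_0$ meets none of the sets $U$. In types (A) and (B), this means that $m=0$ on $L_0$. In type (C), the product of the three analytic functions $Q-c_lm^2$ vanishes on $L_0$. So one of them does, and Lemma~\ref{lem:degenerate} applies. In both cases, $A=0$.

Otherwise, it suffices by analyticity to show that $\rho$ is locally constant on $L_0\cap U$. Suppose that it is not. After shrinking $\Sigma$, we may assume that $L_0\subset U$ and that $\rho|_{L_0}$ has no critical points. By Lemma~\ref{lem:twoconditions}(ii) and Baire's theorem, we may also assume that $\langle\ell,\omega\rangle=\omega_0$ on $L_0$ for one fixed $\ell$.

\textit{Step 1: the action variables move along a line.} Fix $\lambda\in L_0$, put $D=dI(T_\lambda L_0)\subset\R^d$, and choose $y\in D$ with first component $y_1\neq0$. Since $H=\frac12$ on $L_0$, equation \eqref{eq:euler} and Lemma~\ref{lem:twoconditions}(i) give
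\[
b(I,I)=1,\qquad b(I,D)=0,\qquad b(y,D)=0 .
\]
The linear form $b(y,\cdot)$ is non-zero, as its first coefficient is $y_1$, and it vanishes on $I$. Hence $b(I,\cdot)$ and $b(y,\cdot)$ are linearly independent, and their common kernel contains $D\neq0$. This is impossible for $d=2$, which settles type (A).

For $d=3$, the common kernel is a line and equals $D$. By \eqref{eq:euler} and by differentiating $\langle\ell,\omega\rangle=\omega_0$, we have $b(I,\ell)=\omega_0$ and $b(y,\ell)=0$. So $I-\ell/\omega_0\in D$. After shrinking again, the vector $I-\ell/\omega_0$ vanishes nowhere on $L_0$. All its derivatives are then parallel to it, so $I(L_0)$ lies in a line. Using $\rho$ as a parameter, we get
\[
(I_2,I_3)=u+\rho v\quad\text{on }L_0,\qquad q(u+\rho v)=1-\rho^2,
\]
for constant vectors $u,v\in\R^2$ and all $\rho$ in an interval. If $u$ and $v$ were linearly dependent, homogeneity of $q$ would make $1-\rho^2$ a constant multiple of the square of an affine function of $\rho$. So $u$ and $v$ are linearly independent.

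\textit{Step 2: there is no such line.} By homogeneity, $q(x_1u+x_2v)=x_1^2-x_2^2$ on an open cone. In type (C), this contradicts Proposition~\ref{prop:actions}. In type (B), write $u_2$ and $v_2$ for the second components of $u$ and $v$. The $\Phi_t$-invariant function $\mu_1-u_2-v_2\rho$ vanishes on $L_0$. By Proposition~\ref{prop:periodic}(ii), so does $-\mu_1-u_2-v_2\rho$. Since $\rho$ is not constant, we find $u_2=v_2=0$, which contradicts the independence of $u$ and $v$.
\end{proof}

Example~\ref{ex:preimage} and Propositions~\ref{prop:constantangle} and~\ref{prop:angle} together prove the classification.

\begin{theorem}\label{thm:spheres}
Let $g$ be a homogeneous metric on $\sph{N}$ that does not have constant curvature, and let $\pi:\sph{N}\to B$ be the Hopf fibration associated with $g$ in Section~\ref{sec:types}. A connected hypersurface of $(\sph{N},g)$ is isoparametric if and only if it is an open part of $\pi^{-1}(\bar\Sigma)$, where $\bar\Sigma$ is a compact isoparametric hypersurface of the symmetric space $B$.
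\end{theorem}

\begin{corollary}\label{cor:S3S15}
\begin{enumerate}
\item[(i)] A left-invariant metric on $\sph{3}$ with three distinct eigenvalues relative to $g_0$ admits no isoparametric surface, not even locally.
\item[(ii)] For a non-round $\Spin(9)$-invariant metric on $\sph{15}$, the isoparametric hypersurfaces are the open parts of the preimages of the geodesic spheres and of the standard products $\sph{p}\times\sph{7-p}$, $p=1,2,3$, in $\sph{8}$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (i), the base is a point. For (ii), recall from \cite{munzner} that the number $\kappa$ of distinct principal curvatures is $1$, $2$, $3$, $4$ or $6$, and that for $\kappa\geq3$ the dimension of the hypersurface is divisible by $2$ or $3$. In $\sph{8}$, this leaves $\kappa\leq2$, and these hypersurfaces are the stated ones by \cite{cartan1938}.
\end{proof}

\begin{remark}
For the three-dimensional Berger spheres, Theorem~\ref{thm:spheres} gives the Hopf tori over circles, in agreement with \cite{dvm2021}. For $B=\CP^n$ and $B=\HP^n$, the possible hypersurfaces $\bar\Sigma$ are listed in \cite{dv2016,dvg2018,dvk}.
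\end{remark}

\section{Isoparametric hypersurfaces of the homogeneous $\CP^{2n+1}$}

Let $n\geq1$ and let $\tau:\CP^{2n+1}\to\HP^n$ be the twistor fibration. Following \cite{lv2026}, we write $g_a$, with $a>0$, for the metric obtained from the Fubini--Study metric $g_1$ by multiplying it by $a$ on the horizontal distribution of $\tau$. Up to isometry and scaling, the metrics $g_a$ with $a\neq1$ are the only non-symmetric homogeneous metrics on complex projective spaces, and $\HP^n$ and the Cayley plane carry none \cite{ziller1982}. The nearly K\"ahler metric is $g_2$.

\begin{theorem}\label{thm:CP}
Let $a\neq1$. A connected hypersurface of $(\CP^{2n+1},g_a)$ is isoparametric if and only if it is an open part of $\tau^{-1}(\bar\Sigma)$, where $\bar\Sigma$ is a compact isoparametric hypersurface of $\HP^n$.
\end{theorem}

\begin{proof}
Let $g$ be the metric of type (A) on $\sph{4n+3}$ with $k=3$ and $c=a-1$. The Hopf fibration $(\sph{4n+3},ag)\to(\CP^{2n+1},g_a)$ is a Riemannian submersion. Its fibres are geodesics, as they are the orbits of the Killing field $\xi_1$ of constant length, and its composition with $\tau$ is $\pi$. The result now follows from Lemma~\ref{lem:submersion} and Theorem~\ref{thm:spheres}.
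\end{proof}

\begin{corollary}\label{cor:CP3}
Let $a\neq1$. The isoparametric hypersurfaces of $(\CP^3,g_a)$, and in particular those of the nearly K\"ahler $\CP^3$, are the open parts of the preimages under $\tau:\CP^3\to\sph{4}$ of
\begin{enumerate}
\item[(i)] the geodesic spheres,
\item[(ii)] the standard products $\sph{1}\times\sph{2}$,
\item[(iii)] the tubes around the Veronese surface.
\end{enumerate}
The preimages in \textup{(i)} are extrinsically homogeneous. Those in \textup{(ii)} and \textup{(iii)} have non-constant principal curvatures, and so they are not.
\end{corollary}

\begin{proof}
These are the isoparametric hypersurfaces of $\sph{4}$, see \cite{cecilryan}. The preimages in (i) are orbits of a subgroup $\Sp(1)\times\Sp(1)$ of $\Sp(2)$.

For the last claim, let $\nu$ be the unit normal of $\tau^{-1}(\bar\Sigma)$, let $\bar S$ be the shape operator of $\bar\Sigma$, and let $J_1$ be the K\"ahler structure of $\CP^3$. Since the fibres are totally geodesic, the shape operator of the preimage has the block form
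\[
S=\begin{pmatrix}\bar S&C^{T}\\ C&0\end{pmatrix}
\]
with respect to the horizontal and vertical distributions, where $C$ is given by O'Neill's integrability tensor. On $\sph{7}$, the vertical part of the bracket of two horizontal vector fields $X$ and $Y$ is $\pm2\sum_i g_0(e_iX,Y)\xi_i$, where $e_1,e_2,e_3$ are the imaginary units. Only the terms with $i=2,3$ survive on $\CP^3$. So $C^TC$ is a constant $\alpha>0$ times the projection onto the horizontal vectors orthogonal to $\nu$ and $J_1\nu$, and
\[
\tr S^3=\tr\bar S^3+3\alpha\big(\tr\bar S-g_a(\bar SJ_1\nu,J_1\nu)\big).
\]
Along a fibre of $\tau$, the vector $J_1\nu$ projects onto every unit tangent vector of $\bar\Sigma$. Hence $\tr S^3$ can only be constant if $\bar\Sigma$ is totally umbilical.
\end{proof}

\end{document}
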